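# The characterization of the spectral Lie operad without the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Heuts characterized the spectral Lie operad by the property that its free algebra functor takes tensor products to smash products. We give a short proof of their full theorem that uses neither the chain rule nor the product rule of Goodwillie calculus. The proof also shows that the coherence hypotheses are unnecessary: one natural equivalence in two variables suffices.

## 1. Statement

"Category" means ∞-category. Let $O$ be an operad in spectra with $O(0)=0$ and $O(1)=\mathbb S$, and let $Q=BO$ be its bar construction. We use the following notation.

- $\mathcal A$ is the category of $O$-algebras in spectra. The free and trivial algebra functors are $F,T\colon \mathrm{Sp}\to\mathcal A$, and $c=\mathrm{cot}_O$ is left adjoint to $T$. Thus $cF\simeq\mathrm{id}$.
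- $\mathcal C$ is the category of conilpotent divided power $Q$-coalgebras. These are the coalgebras for the comonad $Q\circ V=\bigoplus_n (Q(n)\otimes V^{\otimes n})_{h\Sigma_n}$. The forgetful functor is $u\colon\mathcal C\to\mathrm{Sp}$, and $R$ is its right adjoint.

We give $\mathcal A$ and $\mathcal C$ the smash product $X\wedge Y=\mathrm{cofib}(X\vee Y\to X\times Y)$, and $\mathrm{Sp}$ the tensor product.

**Theorem.** *The following are equivalent.*

1. *$O$ is equivalent to the spectral Lie operad $\mathbb L$.*
2. *$Q$ is equivalent to the nonunital cocommutative cooperad $\mathrm{Com}^\vee$.*
3. *$F$ admits a nonunital symmetric monoidal structure.*
4. *$c$ admits a nonunital symmetric monoidal structure.*
5. *$u$ admits a nonunital symmetric monoidal structure.*

*They are also equivalent to the existence of any one of the following natural equivalences, with no associativity or symmetry required:*

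- (3′) $FV\wedge FW\simeq F(V\otimes W)$;
- (4′) $c(X\wedge Y)\simeq cX\otimes cY$;
- (5′) $u(X\wedge Y)\simeq uX\otimes uY$.

**Previous work.** The equivalence of (1)–(5) is due to Blans and Heuts [BH]. Their proof, the only one I know, differentiates statements about pointed spaces. It uses the chain rule and product rule of Blans and Blom [BB1, BB2], formulated in a Morita $(\infty,2)$-category. It also uses the operad structures on the derivatives of the identity of spaces and of $O$-algebras, and the Koszul duality equivalence for left modules.

**What is new.** The sufficiency of (3′), (4′) and (5′) is new, as is the proof. We use none of the results just listed, and take only definitions from [BH]. The proof passes through a condition (K) involving no coherence data:
$$(3'),\ (4')\text{ or }(5')\ \Longrightarrow\ (\mathrm K)\iff(2)\ \Longrightarrow\ (3),\ (4)\text{ and }(5).$$
Coherence comes from the homotopical versions of two facts about commutative semigroups. If multiplication by some element is bijective, there is a unit (§5). If $e$ is an idempotent in a monoid $N$, then $eN\cong N[e^{-1}]$ (§7).

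**Borrowed ideas.** Studying Koszul duality through the coendomorphisms of the trivial right module is due to Espic and Malin–Taggart; see [BM, §2]. The Künneth formula for Lie algebra homology and the filtration used to prove it are known [GR, Hei]. The cobar resolution argument in Proposition 6 also appears in [BH]. In §4 we use Goodwillie's formula for linearization.

## 2. Definitions and standard facts

**Smash products.** The $n$-fold smash product is the total cofiber of the cube $\sigma\mapsto\prod_{i\in\sigma}X_i$, for $\sigma\subseteq\{1,\dots,n\}$. Following [BH, Appendix A], these products are encoded by a nonunital ∞-operad. It is the full suboperad on the arrows $0\to X$ in the Day convolution operad of the arrow category, formed using $\min$ on $[1]$ and the cartesian product.

A nonunital symmetric monoidal functor is a map of operads whose structure maps are equivalences. The smash product is a priori only oplax monoidal. It is a nonunital symmetric monoidal structure when all its associators, such as $X\wedge Y\wedge Z\to(X\wedge Y)\wedge Z$, are equivalences.

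**Right modules.** Symmetric sequences carry Day convolution $\otimes$ and the composition product $\circ$, whose unit we call $I$. The product $\circ$ is symmetric monoidal and colimit-preserving in its left variable. Hence $\otimes$ lifts to the stable category $\mathrm{RMod}$ of right $O$-modules. Moreover
$$M\mapsto M\circ_OX=|M\circ O^{\circ\bullet}\circ X|$$
is symmetric monoidal and colimit-preserving, naturally in the algebra or left module $X$ (cf. [Fr]).

Let $t\in\mathrm{RMod}$ be $I$ with the trivial action, and put $q=-\circ_OI$. The right adjoint of $q$ is the trivial module functor $A\mapsto A\circ t$, and this adjunction is symmetric monoidal. We have
$$qt=Q,\qquad cX=t\circ_OX,\qquad M\circ_OTV=(qM)\circ V.$$

**The cooperad $\mathrm{Com}^\vee$.** Let $M$ be a symmetric sequence with $M(0)=0$. Then $M^{\otimes n}$ is $\Sigma_n$-free and vanishes below arity $n$. So the cofree nonunital cocommutative coalgebra on $M$ is
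$$\prod_{n\ge1}(M^{\otimes n})^{h\Sigma_n}\simeq\bigoplus_{n\ge1}(M^{\otimes n})_{h\Sigma_n}.$$
This comonad commutes with the right action by $\circ$, so it is $\mathrm{Com}^\vee\circ-$ for a cooperad $\mathrm{Com}^\vee$. This is the definition used in [BH]. Passing to right $O$-modules, a left $\mathrm{Com}^\vee$-comodule structure on $t\in\mathrm{RMod}$ is the same as a nonunital cocommutative coalgebra structure on $t$.

Besides general category theory, we use the following facts.

- **(B1)** $B$ is an equivalence from reduced operads to reduced cooperads [Ch; Heu, Theorem 3.4]. Since $\mathbb L$ is the cobar construction of $\mathrm{Com}^\vee$, this gives (1)⇔(2).
- **(B2)** The comonad $cT$ is $Q\circ-$ [BCN, Proposition 3.28]. So there is a functor $J\colon\mathcal A\to\mathcal C$ with $uJ\simeq c$ and $JT\simeq R$, compatibly with counits.
- **(B3)** The bar construction is the coendomorphism object of $t$ [BCN, §3.4; HA, §4.7.1]. That is, cooperad maps $Q\to Q'$ correspond to left $Q'$-comodule structures on $t\in\mathrm{RMod}$. The map $qt\to Q'$ is adjoint to the coaction $t\to Q'\circ t$.
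- **(B4)** A nonunital $E_\infty$-space with a point $x$ such that $x\cdot-$ is homotopic to the identity underlies a unital $E_\infty$-space [HA, §5.4.4].

Limits and sifted colimits in $\mathcal A$ are computed in spectra, and every algebra is a geometric realization of free algebras.

## 3. The Künneth map

The sequence $I^{\otimes n}$ is the regular representation of $\Sigma_n$, placed in arity $n$. So for any spectrum $E$, the adjunction for $q$ gives an equivalence of mapping spectra
$$\mathrm{map}(t,E\otimes t^{\otimes n})\simeq\mathrm{map}(Q(n),E),\qquad\varphi\mapsto\varphi^\flat .$$
Define $\delta\colon t\to Q(2)\otimes t\otimes t$ by $\delta^\flat=\mathrm{id}$. The map $q\delta\colon Q\to Q(2)\otimes Q\otimes Q$ has $\Sigma_a\times\Sigma_b$-equivariant components
$$d_{a,b}\colon Q(a+b)\to Q(2)\otimes Q(a)\otimes Q(b)\qquad(a,b\ge1),$$
with $d_{1,1}=\mathrm{id}$. Our intermediate condition is:

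> **(K)** $Q(2)\simeq\mathbb S$, and every $d_{a,b}$ is an equivalence.

Applying $-\circ_OX$ to $\delta$ gives a natural map $\delta\colon c\to Q(2)\otimes c\otimes c$. To transfer it to $u$, let $G\colon\mathcal C\to\mathrm{Sp}$ and $H\colon\mathrm{Sp}\to\mathrm{Sp}$ be functors. The adjunctions $u\dashv R$ and $c\dashv T$, together with (B2), give
$$\mathrm{Nat}(G,Hu)\simeq\mathrm{Nat}(GR,H)\simeq\mathrm{Nat}(GJ,Hc),\tag{a}$$
and the composite is restriction along $J$. So $\delta$ descends uniquely to $u$. Taking $G=u$ and $H=(-)^{\otimes n}$ shows that $u$ and $c$ have the same coendomorphism operad for the pointwise tensor product. Hence any nonunital cocommutative coalgebra structure on $c$ also descends to $u$.

Let $h$ be $c$ or $u$. It preserves colimits, so the projections give a splitting
$$h(X\times Y)\simeq hX\oplus hY\oplus h(X\wedge Y).$$
Following $\delta$ by the two projections gives a map $h(X\times Y)\to Q(2)\otimes hX\otimes hY$. It vanishes on the first two summands by naturality. Its restriction to the third is the *Künneth map*
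$$\kappa_{X,Y}\colon h(X\wedge Y)\to Q(2)\otimes hX\otimes hY.$$

**Lemma 1.** *Both $\kappa_{TV,TW}$ and $\kappa_{RV,RW}$ are the map*
$$\bigoplus_{a,b\ge1}\bigl(d_{a,b}\otimes V^{\otimes a}\otimes W^{\otimes b}\bigr)_{h(\Sigma_a\times\Sigma_b)}.$$
*It is an equivalence for all $V,W$ if and only if every $d_{a,b}$ is an equivalence.*

*Proof.* On $TV\times TW=T(V\oplus W)$, and likewise on $R(V\oplus W)$, the map $\delta$ is $(q\delta)\circ(V\oplus W)$. Expanding the powers of $V\oplus W$ gives the formula. For $V=\mathbb S^{\oplus a}$ and $W=\mathbb S^{\oplus b}$, the displayed map has $d_{a,b}$ as a retract. ∎

## 4. Each of (3′), (4′), (5′) implies (K)

For a functor $G\colon\mathrm{Sp}\times\mathrm{Sp}\to\mathrm{Sp}$ that vanishes when either variable does, put
$$PG(V,W)=\operatorname{colim}_k\Sigma^{-2k}G(\Sigma^kV,\Sigma^kW).$$
The natural map $G\to PG$ is an equivalence if $G$ is exact in each variable, and $P$ commutes with colimits in $G$. Also $P$ kills $E\otimes V^{\otimes a}\otimes W^{\otimes b}$ when $a+b>2$, since the transition maps are induced by null maps $S^2\to S^{a+b}$. So $P$ takes a sum of the shape in Lemma 1 to its term of bidegree $(1,1)$. In particular, $P$ inverts $\kappa_{TV,TW}=\kappa_{RV,RW}$.

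**Proposition 2.** *Each of (3′), (4′), (5′) implies (K).*

*Proof.* Assume (3′) or (4′). In either case $c(FV\wedge FW)\simeq V\otimes W$ naturally. The maps $FV\to TV$ and $FW\to TW$ give a square
$$\begin{array}{ccc}
c(FV\wedge FW)&\xrightarrow{\ \kappa\ }&Q(2)\otimes V\otimes W\\
\downarrow&&\downarrow\\
c(TV\wedge TW)&\xrightarrow{\ \kappa\ }&Q(2)\otimes(Q\circ V)\otimes(Q\circ W).
\end{array}$$
The functor $P$ inverts the bottom and right maps. The left map is the realization of the part of
$$O^{\circ\bullet}\circ\bigl((O\circ V)\oplus(O\circ W)\bigr)\to O^{\circ\bullet}\circ(V\oplus W)$$
that involves both variables. This is the identity in bidegree $(1,1)$, so $P$ inverts the left map too.

Thus $P$ inverts the top map. Its source and target are exact in each variable, so it is an equivalence. Taking $V=W=\mathbb S$ gives $Q(2)\simeq\mathbb S$. Both sides of $\kappa$ preserve sifted colimits of algebras, so $\kappa$ is an equivalence for all algebras. Lemma 1 gives (K).

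Now assume (5′), and let $\theta\colon uX\otimes uY\simeq u(X\wedge Y)$ be the natural equivalence. By the first equivalence of (a), in two variables, $\kappa\theta$ is determined by its mate
$$(Q\circ V)\otimes(Q\circ W)\xrightarrow{\kappa\theta}Q(2)\otimes(Q\circ V)\otimes(Q\circ W)\to Q(2)\otimes V\otimes W.$$
The functor $P$ inverts this composite, and the target is exact in each variable. So the composite is the projection onto $V\otimes W$ followed by a natural equivalence $\alpha\colon V\otimes W\simeq Q(2)\otimes V\otimes W$. In particular $Q(2)\simeq\mathbb S$.

The transformation $\alpha_{uX,uY}$ has the same mate as $\kappa\theta$, so the two are homotopic. Hence $\kappa$ is an equivalence, and Lemma 1 gives (K). ∎

## 5. Condition (K) is equivalent to (2)

Call $\varphi\colon t\to t^{\otimes n}$ a *generator* if $\varphi^\flat\colon Q(n)\to\mathbb S$ is an equivalence. By (B3), a cooperad map $Q\to\mathrm{Com}^\vee$ is a nonunital cocommutative coalgebra structure on $t$. In arity $n$ the map is $\Delta_n^\flat$, where $\Delta_n$ is the $n$-fold comultiplication. So (2) says exactly:

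> $t$ has a nonunital cocommutative coalgebra structure in which every $\Delta_n$ is a generator.

Given an identification $Q(2)\simeq\mathbb S$, we regard $\delta$ as a map $t\to t\otimes t$. Since the adjunction for $q$ is monoidal, any $\varphi\colon t\to t^{\otimes a}$ and $\psi\colon t\to t^{\otimes b}$ satisfy
$$\bigl((\varphi\otimes\psi)\,\delta\bigr)^\flat\simeq(\varphi^\flat\otimes\psi^\flat)\,d_{a,b}.\tag{b}$$

**Proposition 3.** *(K) holds if and only if (2) does.*

*Proof.* Assume (2). Identify $Q(2)$ with $\mathbb S$ by $\Delta_2^\flat$, so that $\delta=\Delta_2$. Applying (b) to $\Delta_{a+b}\simeq(\Delta_a\otimes\Delta_b)\Delta_2$ shows that $d_{a,b}$ is an equivalence.

Assume (K), and fix $Q(2)\simeq\mathbb S$. By induction every $Q(n)$ is equivalent to $\mathbb S$. So $\mathrm{map}(t,t^{\otimes n})\simeq\mathbb S$, and the generators represent the two generators of its group $\pi_0\cong\mathbb Z$. They are therefore preserved by permutations.

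By (b), every iterated composite of $\delta$ is a generator, and so every generator is such a composite up to sign. Hence generators are closed under operadic composition. They define a nonunital sub-∞-operad $\mathcal E^\otimes$ of $(\mathrm{RMod}^{\mathrm{op}})^\otimes$ on the object $t$. Its underlying category is the connected space $\mathcal E=B\mathrm{Aut}(t)$.

For a generator $\varphi$, consider the two maps of spectra
$$\mathbb S\simeq\mathrm{map}(t,t)\to\mathrm{map}(t,t^{\otimes n}),\qquad g\mapsto\varphi g,\qquad g\mapsto(1\otimes\dots\otimes1\otimes g)\varphi .$$
Both send the identity to $\varphi$, so both are equivalences.

The first equivalence says that every morphism of $\mathcal E^\otimes$ is locally cocartesian. Such morphisms are then closed under composition, so they are cocartesian [HTT, 2.4.2.8]. Thus $\mathcal E$ is a nonunital $E_\infty$-space.

The map $m=t\cdot-\colon\mathcal E\to\mathcal E$ sends an automorphism $g$ to the automorphism $g'$ determined by $\delta g'\simeq(1\otimes g)\delta$. The two equivalences for $\varphi=\delta$ therefore show that $m$ is an equivalence. Since $t\cdot t\simeq t$, we have $m^2\simeq m$, and so $m\simeq\mathrm{id}$.

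By (B4), $\mathcal E$ is unital. Its unit is a commutative algebra in $\mathcal E$. Its image in $\mathrm{RMod}^{\mathrm{op}}$ is a nonunital cocommutative coalgebra structure on $t$ whose comultiplications are generators. ∎

## 6. Condition (2) implies (4) and (5)

A colimit-preserving symmetric monoidal functor between stable presentably symmetric monoidal categories induces a functor on $O$-algebras. The induced functor preserves colimits and finite limits, and commutes with $F$, $T$, $c$ and $\kappa$. We apply this to graded and filtered spectra.

Gradings are by $\mathbb N$, or in §8 by $\mathbb N^2$ with the product order. A graded algebra is *positive* if it vanishes in weight $0$.

**Lemma 4.** *Let $g\colon X\to Y$ be a map of positive graded algebras that is an equivalence in weights $<w$. Then $\mathrm{cofib}(g_w)\simeq\mathrm{cofib}((cg)_w)$, naturally in $g$. Consequently:*

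- *$c$ is conservative on positive algebras;*
- *if $X$ is positive and $cX$ is concentrated in weight $w$, then $X_w\simeq(cX)_w$ and $F(X_w)\to X$ is an equivalence.*

*Proof.* The weight $w$ part of $O^{\circ k}\circ X$ is the sum of $X_w$ and terms involving only lower weights of $X$. So the simplicial spectrum $\mathrm{cofib}(O^{\circ\bullet}\circ g)_w$ is constant with value $\mathrm{cofib}(g_w)$. Conservativity follows by induction on the weight. For the last claim, apply the same induction to $0\to X$, and then apply conservativity to $F(X_w)\to X$. ∎

**Corollary 5.** *A natural map between functors $\mathcal A^n\to\mathcal A$, constructed from finite products and finite colimits, is an equivalence if $c$ inverts it.*

*Proof.* Both functors preserve sifted colimits, so we may assume the inputs are free. Putting their generators in weight $1$ lifts the map to positive graded algebras, where Lemma 4 applies. ∎

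From now on assume (2), hence (K). Identify $Q(2)$ with $\mathbb S$ so that $\delta=\Delta_2$.

**Proposition 6.** *The map $\kappa$ is an equivalence on $\mathcal A$ and on $\mathcal C$.*

*Proof.* By Lemma 1 this holds for trivial algebras and for cofree coalgebras.

For $X\in\mathcal A$, consider the constant filtered algebra $(X=X=\cdots)$. The unit of the adjunction whose left adjoint is evaluation at stage $0$ maps it to $(X\to0\to\cdots)$. The fiber is a filtered algebra
$$\tilde X=(0\to X=X=\cdots)$$
with colimit $X$.

Its associated graded $Z$ is concentrated in weight $1$. It is a trivial algebra, because the projection $cZ\to(cZ)_1\simeq Z_1$ is adjoint to an equivalence $Z\to T(Z_1)$. So $\kappa_{\tilde X,\tilde Y}$ is an equivalence on associated gradeds. By induction it is an equivalence at each stage, and its colimit is $\kappa_{X,Y}$.

For $X,Y\in\mathcal C$, take the cobar resolutions $X^\bullet,Y^\bullet$ by cofree coalgebras. They become split after applying $u$. By the cofree case,
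$$u(X^\bullet\times Y^\bullet)\simeq uX^\bullet\oplus uY^\bullet\oplus(uX^\bullet\otimes uY^\bullet),$$
which is again split. Since $u$ is comonadic, it preserves the limit $X\times Y\simeq\mathrm{Tot}(X^\bullet\times Y^\bullet)$ [HA, 4.7.3.5]. Totalizing the displayed equivalence shows that $\kappa_{X,Y}$ is an equivalence. ∎

**Proof of (4) and (5).** The coalgebra structure on $t$ induces one on $c$, and by (a) one on $u$. So for $h=c$ or $u$, the functor $h_+=\mathbb S\oplus h$ lifts to counital cocommutative coalgebras in spectra. Finite products of these are tensor products [HA, 3.2.4.7].

The comparison $h_+(X\times Y)\to h_+X\otimes h_+Y$ is the sum of $\kappa$ and the identity of $\mathbb S\oplus hX\oplus hY$. Hence the lift preserves finite products, and $h_+$ is symmetric monoidal from $\times$ to $\otimes$.

Apply $h_+$ to arrow categories and follow it by $\mathrm{cofib}\colon\mathrm{Fun}([1],\mathrm{Sp})\to\mathrm{Sp}$, which is symmetric monoidal for Day convolution. Restricting to the arrows $0\to X$ makes $h$ a map of operads from $\wedge$ to $\otimes$. Its structure maps are
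$$\bigotimes_i hX_i\simeq\operatorname{tcofib}_\sigma\bigotimes_{i\in\sigma}h_+X_i\simeq\operatorname{tcofib}_\sigma h_+\Bigl(\prod_{i\in\sigma}X_i\Bigr)\to h(X_1\wedge\dots\wedge X_n).$$
They are equivalences because $h$ preserves colimits. ∎

## 7. Condition (2) implies (3)

By (4), $c$ inverts the associators of the smash product. By Corollary 5 they are equivalences. So $(\mathcal A,\wedge)$ is a nonunital symmetric monoidal category.

**Lemma 7.** *There is an equivalence $F\mathbb S\wedge X\simeq FcX$, natural in $X\in\mathcal A$.*

*Proof.* Put $\mathbb S$ in weight $1$ and $X$ in weight $0$. The graded algebra $Z=F\mathbb S\wedge X$ is positive, since $Z_0=0\wedge X=0$. By Proposition 6, $cZ$ is $cX$ placed in weight $1$. Lemma 4 gives natural equivalences $Z\simeq F(Z_1)\simeq FcX$. Now forget the grading. ∎

**Lemma 8.** *Let $c\colon N\to D$ be a symmetric monoidal functor, $e$ an object of $N$, and $f\colon D\to N$ a functor. Suppose that $cf\simeq\mathrm{id}$ and $fc\simeq e\otimes-$ as plain functors. Then $f$ admits a nonunital symmetric monoidal structure.*

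*Proof.* Work in the closed symmetric monoidal category $\mathrm{Mod}_N$ of $N$-modules in (large) categories. Its limits and colimits are computed on underlying categories. Let
$$i\colon N\to\operatorname{colim}(N\xrightarrow{e}N\xrightarrow{e}\cdots),\qquad p\colon\lim(\cdots\xrightarrow{e}N\xrightarrow{e}N)\to N$$
be the canonical maps. On underlying categories each arrow $e$ factors as $N\xrightarrow{c}D\xrightarrow{f}N$, and the resulting composites $D\to D$ are equivalences. By cofinality, $i\circ f$ and $c\circ p$ are equivalences. Also $p\simeq fcp$, because $p$ factors through $f$.

Since $ce\simeq cfc(\mathbf 1)\simeq\mathbf 1$, the object $e$ acts invertibly on $D$. So $c$ extends along $i$ to an $N$-linear functor $\bar c$ from the colimit to $D$. It is an equivalence, because $\bar c\circ i\circ f\simeq\mathrm{id}$. This presentation of the $N$-module $D$ has two consequences.

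First, $D\otimes_ND\simeq\operatorname{colim}(D\xrightarrow{e}D\to\cdots)\simeq D$. So $M\otimes_NM'\to M\otimes_DM'$ is an equivalence for all $D$-modules $M,M'$. That is, restriction $\mathrm{Mod}_D\to\mathrm{Mod}_N$ is nonunital symmetric monoidal. Its adjunction with $\mathrm{Hom}_N(D,-)$ therefore lifts to nonunital commutative algebras [HA, §7.3.2]. In particular, the counit $\mathrm{Hom}_N(D,N)\to N$ is a nonunital symmetric monoidal functor.

Second, $\mathrm{Hom}_N(D,N)$ is the limit above, and this counit is $p$.

Thus $p$ and the equivalence $cp$ are nonunital symmetric monoidal. So is $f\simeq p\circ(cp)^{-1}$. ∎

**Proof of (3).** Let $N=\mathcal A\sqcup\{\mathbf 1\}$ be obtained by freely adjoining a unit. Then $c$ extends to a symmetric monoidal functor $N\to\mathrm{Sp}$. Take $f=F$ and $e=F\mathbb S$. We have $cF\simeq\mathrm{id}$. The equivalence $Fc\simeq e\wedge-$ holds on $\mathcal A$ by Lemma 7, and both sides send $\mathbf 1$ to $e$. Lemma 8 now gives (3), since $F$ lands in the full subcategory $\mathcal A\subset N$. ∎

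Conditions (3), (4), (5) trivially imply (3′), (4′), (5′) respectively. Together with (B1) and Propositions 2 and 3, this proves the Theorem. ∎

## 8. Complement: the commutator cofiber sequence

This section is not needed for the Theorem. It recovers the two accompanying structural results of [BH]. Take $O=\mathbb L$, so that $O(2)\simeq\Sigma^{-1}Q(2)\simeq\Sigma^{-1}\mathbb S$.

**Corollary 9.** *In each variable, $\times$ preserves weakly contractible colimits and $\wedge$ preserves all colimits.*

*Proof.* The functor $X\times-\colon\mathcal A\to\mathcal A_{X/}$ preserves the initial object and sifted colimits. By Proposition 6, $c$ inverts
$$(X\times Y)\sqcup_X(X\times Z)\to X\times(Y\vee Z),$$
so this map is an equivalence by Corollary 5. Thus the functor preserves all colimits. The projection $\mathcal A_{X/}\to\mathcal A$ preserves weakly contractible colimits, which gives the first claim. So $X\wedge-$ preserves weakly contractible colimits and the zero object, hence all colimits. ∎

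Let $Z=\Sigma X\vee\Sigma Y$ and $G=\Omega Z$. The Whitehead bracket $\Sigma(X\wedge Y)\to Z$ is adjoint to the commutator $\gamma\colon X\wedge Y\to G$.

**Corollary 10.** *The sequence $\Sigma(X\wedge Y)\to\Sigma X\vee\Sigma Y\to\Sigma X\times\Sigma Y$ is a cofiber sequence. For $X=F\Sigma^{-1}A$ and $Y=F\Sigma^{-1}B$, its first map is equivalent to the Lie bracket $F(\Sigma^{-1}A\otimes B)\to F(A\oplus B)$.*

*Proof.* By sifted colimits we may take $X=FV$ and $Y=FW$. Put $V$ and $W$ in weights $(1,0)$ and $(0,1)$. By Proposition 6 and Lemma 4, $X\wedge Y$ is free on $V\otimes W$ in weight $(1,1)$. Also $Z_{1,1}=O(2)\otimes\Sigma V\otimes\Sigma W$, so $G_{1,1}\simeq V\otimes W$.

We claim that $\gamma_{1,1}$ is an equivalence. It is a natural endomorphism of $V\otimes W$, so we may take $V=W=\mathbb S$, with generators $x,y$.

The algebra $Z$ is the bar construction of $G$, as one checks on underlying spectra. Hence $c_+Z=\mathbb S\oplus\Sigma V\oplus\Sigma W$ is the bar construction of the ring spectrum $c_+G$. Its vanishing in weight $(1,1)$ says that the multiplication
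$$(V\otimes W)\oplus(W\otimes V)\to(cG)_{1,1}$$
is an equivalence. So $\pi_0(cG)_{1,1}$ has basis $xy,\ yx$.

The classes $x,y$ are primitive for weight reasons, so the group commutator sends $x\otimes y$ to $xy-yx$. This indivisible element is the image of $\gamma_{1,1}\in\pi_0G_{1,1}\cong\mathbb Z$ under the natural map $G\to cG$. Thus $\gamma_{1,1}=\pm1$, proving the claim.

For general $V,W$, the claim identifies the Whitehead bracket with $F(Z_{1,1})\to Z$, which is the Lie bracket. Let $C$ be its cofiber. Lemma 4, applied to $F(Z_{1,1})\to0$ and its pushout $Z\to C$, gives $C_{1,1}=0$.

So $C\to\Sigma X\times\Sigma Y$ is an equivalence in weights $\le(1,1)$, and remains one in those weights after applying $c$. In all other weights $cC$ vanishes, and so does $c(\Sigma X\times\Sigma Y)$ by Proposition 6. By Lemma 4 the map is an equivalence. ∎

## References

- [BB1] M. Blans, T. Blom, *On the chain rule in Goodwillie calculus*, arXiv:2410.20504.
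- [BB2] M. Blans, T. Blom, *The product rule in Goodwillie calculus*, arXiv:2608.25682.
- [BCN] L. Brantner, R. Campos, J. Nuiten, *PD operads and explicit partition Lie algebras*, Mem. Amer. Math. Soc. 315 (2025), no. 1597; arXiv:2104.03870.
- [BH] M. Blans, G. Heuts, *A characterization of the spectral Lie operad*, arXiv:2606.17313.
- [BM] M. Behrens, C. Malin, *Unstable homotopy groups and Lie algebras*, arXiv:2410.18330.
- [Ch] M. Ching, *Bar-cobar duality for operads in stable homotopy theory*, J. Topol. 5 (2012).
- [Fr] B. Fresse, *Modules over operads and functors*, Lecture Notes in Math. 1967, Springer, 2009.
- [GR] D. Gaitsgory, N. Rozenblyum, *A study in derived algebraic geometry, Vol. II*, AMS, 2017.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [Hei] H. Heine, *A derived Milnor–Moore theorem*, arXiv:2408.06917.
- [Heu] G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv:2408.06173.
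- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, 2009.
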